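# Magic State Distillation and Feed-Forward

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Magic state distillation was introduced in 2004 by Bravyi and Kitaev [BK]. They showed that Clifford gates and Pauli measurements can turn many noisy copies of certain non-stabilizer states into one nearly perfect copy. The known schemes pay for this in one of two ways. Either they discard most of their runs, or they use *feed-forward*: measurement outcomes decide which Clifford gates come next. The corrections in gate teleportation are of this kind, so even schemes without postselection, such as [H], rely on feed-forward. Pauli corrections are much cheaper, since they can be tracked in software, and they suffice for stabilizer error correction. Do they suffice for distillation?

The question arises whenever a non-adaptive computation is to be made fault tolerant. The scheme of [YJS] is non-adaptive once encoded magic states have been supplied. The scheme of [KD] distills them non-adaptively, but succeeds with exponentially small probability. Mezher, Ghalbouni, Dgheim and Markham [MGDM] obtain polynomial overhead, at the cost of one round of feed-forward that selects the successful distillations. These works leave open whether a large enough fixed circuit could distill with probability close to one.

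Write $p$ for the acceptance probability of a protocol and $\xi$ for the infidelity of its accepted output. The basic general limitation on these quantities is due to Fang and Liu [FL].

**1.1 Theorem.** *Let $\rho$ have full rank and let $\psi$ be a pure non-stabilizer state. There is a $c>0$ such that every stabilizer protocol with input $\rho^{\otimes m}$ and target $\psi$ satisfies $\xi\ge p\,c^m$.*

This bound disappears as $m$ grows. The trade-offs of [AGKJ] also involve the number of inputs, and the bound states of Campbell and Browne [CB2] are shown to be undistillable only when that number is limited. We prove bounds that do not depend on it.

Call a protocol *non-adaptive* if its Clifford gates and Pauli measurements are fixed in advance. It may use perfect ancillas, unlimited classical computation and outcome-dependent Pauli gates. At the end it may reject, or it may apply to its output an outcome-dependent correction from a group $\mathcal C$, either the Pauli group or the Clifford group. Let $\mu<1$ be the largest value of $|\langle\tau|\tau'\rangle|^2$ for distinct states $\tau,\tau'$ in the $\mathcal C$-orbit of the target.

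**1.2 Theorem.** *Let $\psi$ be a pure non-stabilizer state. Let $\rho_1,\dots,\rho_m$ be states, each on one or more qubits, and suppose that in each of them the ratio of the smallest eigenvalue to the largest is at least $\kappa>0$. Consider any non-adaptive protocol with input $\rho_1\otimes\cdots\otimes\rho_m$ and target $\psi$.*

*(a) If the protocol never rejects, then*
$$\xi\ \ge\ \frac{1-\mu}{4}\,\kappa .$$

*(b) If it accepts with probability $p>0$, then*
$$\xi\ \ge\ \frac{1-\mu}{4}\left(\frac p4\right)^{2\pi/\kappa}.$$

So the answer is no, for every target and at every positive rate of depolarizing noise. For the usual $T$-gate resource state, a protocol that uses only Pauli corrections and never rejects cannot reduce the dephasing error by more than a factor of 8. Part (b) also measures how much feed-forward is needed.

**1.3 Corollary.** *With the same input and target, a stabilizer protocol that never rejects and uses $b$ bits of feed-forward satisfies*
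$$b\ \ge\ \frac{\kappa}{2\pi}\log_2\frac{1-\mu}{4\xi}-2 .$$

The form of both bounds is optimal. For weakly depolarized $CCZ$ states, acceptance probability $\xi^{O(1)}$ can be achieved without feed-forward, and certain acceptance can be achieved with $O(\log(1/\xi))$ bits.

The proof also applies to entangled inputs made by non-Clifford gates.

**1.4 Theorem.** *Let the input be obtained from $|0\cdots0\rangle$ by a depth $d$ circuit of arbitrary two-qubit gates, followed by depolarizing noise of rate $\gamma>0$ on each qubit. Then the conclusions of 1.2 and 1.3 hold with $\kappa=(\gamma/4\ell)^{\ell}$, where $\ell=2^d$.*

These results concern the production of magic states. They do not exclude approaches to non-adaptive fault tolerance that never produce one, and they do not determine the distillation threshold for unrestricted protocols. A related theorem of Nelson, Rajakumar and Gullans [NRG] says that noisy Clifford circuits forget their input. Here, in contrast, the Clifford gates are perfect and a classical decoder is available.

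The reason behind Theorem 1.2 is that a non-stabilizer state has too many Pauli translates for them to be orthogonal. Robustness to noise forces the decoder to separate these translates by a rule that local operators cannot disturb. On the other hand, the projector onto a pure component of the input is a product of local projectors. This conflict is related to the fact that code states cannot be made by shallow circuits [BHV], and to the use of low-weight approximations of ground state projectors in [AN]. For part (b) we extrapolate in the noise rate by complex analysis, a device familiar from [BEK] and [MS].

Section 2 fixes the model and collects three preliminary lemmas. The proofs are in Section 3, and Section 4 contains applications and shows in what sense the bounds are sharp.

## 2 Background and notation

**2.1 Pauli operators**

Let $V_n\cong\mathbf F_2^{2n}$ be the $n$-qubit Pauli group modulo phases, written additively. We identify each element with the corresponding tensor product of the matrices $I,X,Y,Z$. Every operator $F$ has the expansion
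$$F=2^{-n}\sum_{Q\in V_n}\operatorname{tr}(FQ)\,Q .$$
For a subgroup $W\subset V_n$, the linear span of $W$ is an algebra containing $I$. A pure state $\varphi$ is identified with the projector $|\varphi\rangle\langle\varphi|$.

**2.2 Lemma.** *A pure non-stabilizer state $\tau$ on $k$ qubits has at least $2^{k+1}$ distinct translates $L\tau L$, $L\in V_k$.*

*Proof.* The elements with $L\tau L=\tau$ have a common eigenvector, so they commute. They therefore form a subgroup of order at most $2^k$, and equality would make $\tau$ a stabilizer state. So this subgroup has index at least $4^k/2^{k-1}$. $\square$

**2.3 Protocols**

A non-adaptive protocol is a fixed finite sequence of Clifford gates, Pauli measurements, preparations of $|0\rangle$ and discards. Between these steps it may apply Pauli gates that depend arbitrarily on earlier outcomes. Finally, as a function of all outcomes, it either rejects or applies an element of $\mathcal C$ to $k$ designated output qubits.

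There is a standard normal form (compare [CB1]). A Pauli gate moved past a Clifford gate remains a Pauli gate, and one moved past a Pauli measurement changes the outcome in a known way. So all intermediate Pauli gates can be absorbed into the last step. Each measurement can be recorded on an ancilla by a Clifford gate and read at the end. Discarded qubits can be measured and their outcomes ignored.

We may therefore assume that the protocol acts on $n$ qubits, ancillas included, as follows. It applies a Clifford unitary $U$ and measures the last $n-k$ qubits. The outcome $s$ leaves the unnormalized state
$$\mathcal E_s(\rho)=(I\otimes\langle s|)\,U\rho\,U^\dagger\,(I\otimes|s\rangle).$$
If $s$ is accepted, a correction $C_s\in\mathcal C$ is applied. Put $\tau_s=C_s^\dagger\psi C_s$ and
$$p(\rho)=\sum_{s\ \rm accepted}\operatorname{tr}\mathcal E_s(\rho),\qquad e(\rho)=\sum_{s\ \rm accepted}\operatorname{tr}\big((I-\tau_s)\mathcal E_s(\rho)\big).$$
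Both are linear in $\rho$, and $\xi=e/p$.

The protocol may also be drawn at random in advance, as in twirling. The inequality in 1.2(b) has the form $e\ge c\,p^{1+2\pi/\kappa}$, so it survives averaging by convexity, and the same is true of 1.2(a). Hence we may fix any such random choices.

A general stabilizer protocol is a finite decision tree, and each leaf determines the circuit that was run. Identify two circuits if they differ only in Pauli gates, in signs of measured observables and in the final correction. The protocol *uses $b$ bits of feed-forward* if at most $2^b$ classes of circuits occur for each value of the random choices made in advance.

**2.4 Noisy states**

The following definition isolates what we need from the input.

**2.5 Definition.** Let $0<\kappa\le1$. A state $\rho$ on $n$ qubits is *$\kappa$-noisy* if some finite probability space carries the following random objects:

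1. commuting orthogonal projectors $h_1,\dots,h_r$ whose product is a pure state $\varphi$, with $\mathbb E\,\varphi=\rho$;
2. a set $B\subset\{1,\dots,r\}$, independent of $(h_1,\dots,h_r)$, that contains each index independently with probability $\kappa$;
3. a subgroup $W\subset V_n$ such that $h_j\in\operatorname{span}W$ for all $j\in B$, and such that $\rho_W=\mathbb E[\varphi\mid W]$ commutes with every element of $W$.

**2.6 Lemma.** *The inputs in Theorems 1.2 and 1.4, tensored with any number of ancillas $|0\rangle$, are $\kappa$-noisy for the stated values of $\kappa$.*

*Proof.* For each ancilla, include the projector $|0\rangle\langle0|$ on that qubit among the $h_j$. Always put its $Z$ operator in $W$, and decide its membership in $B$ by an independent coin.

For Theorem 1.2, treat the factors independently. Write $\rho_j=\sum_xq(x)|x\rangle\langle x|$ in an eigenbasis. Choose $x$ with probability $q(x)$, and let $h_j$ be $|x\rangle\langle x|$ on this factor. Given $x$, declare the factor *erased* with probability $q_{\min}/q(x)$. If it is erased, put $j$ in $B$ with probability $\kappa q(x)/q_{\min}$, which is at most 1. Then $j\in B$ with probability $\kappa$, whatever $x$ is. Let $W$ be generated by the ancilla $Z$ operators and all Pauli operators on the erased factors. Conditional on erasure $x$ is uniform, so $\rho_W$ is a product state that is maximally mixed on the erased factors. This gives (3).

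For Theorem 1.4, let $G$ be the circuit. The noise chooses a set $E$ containing each qubit independently with probability $\gamma$, and applies a uniformly random Pauli operator $R$ supported in $E$. Put
$$h_j=RG\,|0\rangle\langle0|_j\,G^\dagger R .$$
Let $W$ be generated by the ancilla $Z$ operators and the Pauli operators supported in $E$. Then (1) holds, and $\rho_W$ commutes with $W$.

The projector $h_j$ is supported in the light cone $\Lambda_j$ of qubit $j$. Each $\Lambda_j$ has at most $\ell$ elements, and each qubit lies in at most $\ell$ of these sets. For each pair $(i,j)$ with $i\in\Lambda_j$, toss a coin with success probability $\gamma/4\ell$, independently of $R$ and of the other coins. Some coin at qubit $i$ succeeds with probability at most $\gamma/4$. Given $R$, the events $i\in E$ are independent, and each has probability at least $\gamma/4$. So, without changing the law of $(R,E)$, we can couple $E$ to the coins in such a way that it contains every qubit with a successful coin.

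Let $B$ consist of those $j$ for which all the coins $(i,j)$ succeed. These events are independent and have probability at least $\kappa$, and we thin $B$ to make each probability exactly $\kappa$. If $j\in B$ then $\Lambda_j\subset E$, so $h_j\in\operatorname{span}W$. $\square$

Finally, we need a case of the two-constants theorem [R, Section 4.3].

**2.7 Lemma.** *Let $F$ be a polynomial with $|F|\le1$ on the closed unit disc and $|F|\le\eta\le1$ on $[1-\kappa,1]$. Then $|F(0)|\le\eta^{\kappa/\pi}$.*

*Proof.* We may assume $\eta>0$. Put $a=1-\kappa$ and
$$\Phi(\zeta)=F\!\left(\frac{\zeta^2+a}{1+a\zeta^2}\right).$$
Then $|\Phi|\le1$ on the upper half disc, $|\Phi|\le\eta$ on its diameter, and $\Phi(i\sqrt a)=F(0)$. The bounded harmonic function $\theta(\zeta)=1-\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ equals 1 on the open diameter and 0 on the open semicircle. By the maximum principle, $\log|\Phi|\le\theta\log\eta$. Finally,
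$$\theta(i\sqrt a)=\tfrac4\pi\big(\arctan1-\arctan\sqrt a\big)\ \ge\ \tfrac2\pi(1-\sqrt a)\ \ge\ \kappa/\pi.\qquad\square$$

## 3 Proof of Theorems 1.2 and 1.4

By Lemma 2.6, it suffices to prove the two inequalities of Theorem 1.2 for a protocol in normal form acting on a $\kappa$-noisy state.

We first rewrite the decoder as a labelling of Pauli operators. Put
$$K=2^k,\qquad \nu=\frac1{2^nK},\qquad J=U^\dagger\big(I\otimes|0^{n-k}\rangle\big).$$
For $Q\in V_n$, write $UQU^\dagger=L\otimes X^sZ^t$ up to phase. The map $Q\mapsto(L,s,t)$ is a bijection onto $V_k\times\mathbf F_2^{n-k}\times\mathbf F_2^{n-k}$. If $s$ is accepted, give $Q$ the *label* $\tau(Q)=L\tau_sL$. Otherwise leave $Q$ unlabelled. All labels lie in the $\mathcal C$-orbit of $\psi$, and sums over $\tau$ below run over that orbit.

For any state $\rho$ define
$$\omega_\rho(Q)=\nu\,J^\dagger Q\rho\,QJ=\nu\,L\,\mathcal E_s(\rho)\,L .$$
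Each $s$ arises from exactly $1/\nu$ elements $Q$. Hence
$$p(\rho)=\sum_{Q\ \rm labelled}\operatorname{tr}\omega_\rho(Q),\qquad e(\rho)=\sum_{Q\ \rm labelled}\operatorname{tr}\big((I-\tau(Q))\,\omega_\rho(Q)\big).\tag{1}$$

Let $W$ be a subgroup of $V_n$. On each coset of $W$ that contains labelled elements, let $\alpha_\tau$ be the fraction of those elements that have label $\tau$. Regard $\alpha_\tau$ as a function that is constant on each such coset. Choose one most frequent label on each such coset, and let $M_W$ be the set of labelled elements whose label differs from the one chosen for their coset. Put
$$\Gamma(W,\rho)=\sum_{Q\ \rm labelled}\Big(1-\sum_\tau\alpha_\tau(Q)^2\Big)\operatorname{tr}\omega_\rho(Q).$$
The first lemma says that a small error forces the labels to be nearly constant on cosets.

**3.1 Lemma.** *If $\rho$ commutes with every element of $W$, then $\omega_\rho$ is constant on the cosets of $W$, and*
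$$\sum_{Q\in M_W}\operatorname{tr}\omega_\rho(Q)\ \le\ \Gamma(W,\rho)\ \le\ \frac{2\,e(\rho)}{1-\mu}.$$

*Proof.* For $P\in W$ we have $QP\rho PQ=Q\rho Q$, which gives the first assertion. Fix a coset with $N>0$ labelled elements, on which $\omega_\rho=\omega$. Of these elements, $N(1-\max_\tau\alpha_\tau)$ lie in $M_W$. Since $\sum\alpha_\tau^2\le\max\alpha_\tau$, the first inequality follows.

Let $S=\sum\alpha_\tau\tau$. Then
$$\|S\|^2\le\operatorname{tr}S^2\le1-(1-\mu)\Big(1-\sum\alpha_\tau^2\Big).$$
By (1), the contribution of the coset to $e(\rho)$ is
$$N\operatorname{tr}\big((I-S)\omega\big)\ \ge\ N(1-\|S\|)\operatorname{tr}\omega\ \ge\ \frac{1-\mu}2\,N\Big(1-\sum\alpha_\tau^2\Big)\operatorname{tr}\omega ,$$
where we used $1-\sqrt{1-x}\ge x/2$. Now sum over the cosets. $\square$

Next let $\mathcal H$ be the Hilbert space of functions $w:V_n\to\mathbf C^K$, with $\|w\|^2=\sum_Q\|w(Q)\|^2$. An $n$-qubit operator $F$ acts on $\mathcal H$ by
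$$(\widehat Fw)(Q)=2^{-n}\sum_{Q'}\operatorname{tr}(QFQ')\,w(Q').$$
By the Pauli expansion, $F\mapsto\widehat F$ preserves products, adjoints and the identity. In particular it preserves positivity and does not increase norms. If $F\in\operatorname{span}W$, then $\operatorname{tr}(QFQ')=0$ unless $Q+Q'\in W$. So in that case $\widehat F$ is block diagonal with respect to the cosets of $W$.

For a pure state $\varphi$, define $u\in\mathcal H$ by
$$u(Q)=\sqrt\nu\,J^\dagger Q|\varphi\rangle .$$
Then $\|u(Q)\|^2=\operatorname{tr}\omega_\varphi(Q)$. The Pauli expansion of $QF$ gives $(\widehat Fu)(Q)=\sqrt\nu\,J^\dagger QF|\varphi\rangle$, so
$$F|\varphi\rangle=|\varphi\rangle\quad\text{implies}\quad\widehat Fu=u.\tag{2}$$
Let $u_\tau$ agree with $u$ on the elements labelled $\tau$ and vanish elsewhere. The vectors $u_\tau$ are orthogonal, and $\sum\|u_\tau\|^2=p(\varphi)$. The quantity we study is
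$$g(\varphi,F)=\sum_{\tau\ne\tau'}\langle u_\tau,\widehat Fu_{\tau'}\rangle .$$
It is linear in $F$. Writing it as the sum over all pairs minus the diagonal terms shows that
$$|g(\varphi,F)|\le2\,p(\varphi)\,\|F\|.\tag{3}$$

The next lemma is the only place where we use that $\psi$ is not a stabilizer state.

**3.2 Lemma.** *For every pure state $\varphi$, we have $g(\varphi,\varphi)\ge p(\varphi)^2/2$.*

*Proof.* Put
$$F_\tau=\sum_{\tau(Q)=\tau}Q\varphi Q,\qquad \sigma_\tau=\nu J^\dagger F_\tau J=\sum_{\tau(Q)=\tau}\omega_\varphi(Q).$$
Labels do not depend on the coordinate $t$. So $F_\tau$ commutes with each operator $U^\dagger(I\otimes Z^t)U$, and hence with their average $JJ^\dagger$. Summing over $Q$ with label $\tau$ and $Q'$ with label $\tau'$, we find
$$\begin{aligned}\langle u_\tau,\widehat\varphi\,u_{\tau'}\rangle&=\nu2^{-n}\sum_{Q,Q'}\langle\varphi|QJJ^\dagger Q'|\varphi\rangle\,\langle\varphi|Q'Q|\varphi\rangle\\&=\nu2^{-n}\operatorname{tr}(JJ^\dagger F_{\tau'}F_\tau)\ =\ K\operatorname{tr}(\sigma_{\tau'}\sigma_\tau).\end{aligned}$$

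Translation in the coordinate $L$ shows that $\sigma_{L\tau L}=L\sigma_\tau L$ for all $L\in V_k$. This has two consequences. First, $\sum_\tau\sigma_\tau$ commutes with all Pauli operators and has trace $p(\varphi)$, so it equals $p(\varphi)I/K$. Second, $\operatorname{tr}\sigma_\tau$ is constant on Pauli orbits, so Lemma 2.2 gives $\operatorname{tr}\sigma_\tau\le p(\varphi)/2K$. Since $\sigma_\tau\ge0$,
$$\sum_\tau\operatorname{tr}\sigma_\tau^2\le\sum_\tau(\operatorname{tr}\sigma_\tau)^2\le\frac{p(\varphi)^2}{2K}.$$
Therefore
$$g(\varphi,\varphi)=K\operatorname{tr}\Big[\Big(\sum_\tau\sigma_\tau\Big)^2\Big]-K\sum_\tau\operatorname{tr}\sigma_\tau^2\ \ge\ p(\varphi)^2-\frac{p(\varphi)^2}2.\qquad\square$$

Now let $\rho$ be $\kappa$-noisy, with $h_j,\varphi,B,W$ as in Definition 2.5. Write $p=p(\rho)$. By linearity, $\mathbb E\,p(\varphi)=p$ and $\mathbb E\,e(\rho_W)=p\xi$. Define
$$H(z)=\prod_j\big(h_j+z(I-h_j)\big),\qquad f(z)=\mathbb E\,g(\varphi,H(z)).$$
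On a joint eigenspace where exactly $i$ of the $h_j$ vanish, $H(z)$ is the scalar $z^i$. Thus $H(0)=\varphi$, and $\|H(z)\|\le1$ for $|z|\le1$. By (3), Lemma 3.2 and convexity, the polynomial $f$ satisfies
$$f(0)\ge p^2/2,\qquad |f(z)|\le2p\quad\text{for }|z|\le1.\tag{4}$$

For real $z\in[1-\kappa,1]$, keep each element of $B$ independently with probability $(1-z)/\kappa$, and let $P_z$ be the product of the corresponding $h_j$. This is an orthogonal projector in $\operatorname{span}W$ that fixes $|\varphi\rangle$. Each index is used independently with probability $1-z$, and independently of $(h_1,\dots,h_r)$. So the conditional expectation of $P_z$ given $(h_1,\dots,h_r)$ is $H(z)$, and
$$f(z)=\mathbb E\,g(\varphi,P_z)\qquad\text{for }1-\kappa\le z\le1.\tag{5}$$

**Proof of (a).** We may assume that every outcome is accepted, so that $\sum u_\tau=u$. By (2), whenever $F$ fixes $|\varphi\rangle$ we have
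$$g(\varphi,F)=\sum_\tau\langle u_\tau,(I-\widehat F)u_\tau\rangle.\tag{6}$$
The eigenvalues of $H(z)$ show that $I-H(1-\kappa)\ge\kappa(I-\varphi)$. Hence (6) and (4) give
$$f(1-\kappa)\ge\kappa f(0)\ge\kappa/2 .$$

For an upper bound, put $P=P_{1-\kappa}$. Multiplication by $\alpha_\tau$ commutes with the block diagonal projector $\widehat P$, so $\widehat P(\alpha_\tau u)=\alpha_\tau u$. By (6),
$$\begin{aligned}g(\varphi,P)&=\sum_\tau\|(I-\widehat P)(u_\tau-\alpha_\tau u)\|^2\ \le\ \sum_\tau\|u_\tau-\alpha_\tau u\|^2\\&=\sum_Q\Big(1-2\alpha_{\tau(Q)}(Q)+\sum_\tau\alpha_\tau(Q)^2\Big)\operatorname{tr}\omega_\varphi(Q).\end{aligned}$$
Taking the expectation conditional on $W$ replaces $\omega_\varphi$ by $\omega_{\rho_W}$, which is constant on cosets. The mean of $\alpha_{\tau(Q)}(Q)$ over a coset is $\sum\alpha_\tau^2$. So the conditional expectation of the last sum is $\Gamma(W,\rho_W)$. By (5) and Lemma 3.1,
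$$\frac\kappa2\ \le\ f(1-\kappa)\ \le\ \mathbb E\,\Gamma(W,\rho_W)\ \le\ \frac{2\xi}{1-\mu}.\qquad\square$$

**Proof of (b).** Fix $z\in[1-\kappa,1]$ and put $P=P_z$. Let $w$ be the restriction of $u$ to $M_W$, and let $v$ be its restriction to the other labelled elements. Let $w_\tau$ be the part of $w$ with label $\tau$.

Since $\widehat P$ is block diagonal, only pairs $Q,Q'$ in a common coset contribute to $g(\varphi,P)$. Two labelled elements of a coset have the same label if neither lies in $M_W$, and have different labels if exactly one does. Hence
$$g(\varphi,P)=\langle v,\widehat Pw\rangle+\langle w,\widehat Pv\rangle+\langle w,\widehat Pw\rangle-\sum_\tau\langle w_\tau,\widehat Pw_\tau\rangle .$$
As $\|v\|^2+\|w\|^2=p(\varphi)$, it follows that
$$|g(\varphi,P)|\le2\|w\|\,(\|v\|+\|w\|)\le2\|w\|\sqrt{2p(\varphi)} .$$
Conditioning on $W$ and applying Lemma 3.1 gives
$$\mathbb E\|w\|^2=\mathbb E\sum_{Q\in M_W}\operatorname{tr}\omega_{\rho_W}(Q)\le\frac{2p\xi}{1-\mu}.$$
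By (5) and the Cauchy–Schwarz inequality,
$$|f(z)|\le2p\,\eta\quad\text{on }[1-\kappa,1],\qquad\text{where }\ \eta=2\sqrt{\xi/(1-\mu)} .$$

If $\eta>1$, then $\xi>(1-\mu)/4$ and there is nothing to prove. Otherwise (4) allows us to apply Lemma 2.7 to $f/2p$, which gives $p/4\le\eta^{\kappa/\pi}$. This is the inequality in (b). $\square$

**Proof of Corollary 1.3.** Fix the random choices made in advance. Each class of circuits defines a non-adaptive protocol: run the common circuit with the Pauli gates and signs prescribed by the decision tree, and accept only if the outcomes lead to a leaf of that class. Let $p_i$ be the acceptance probabilities of these protocols. There are at most $2^b$ of them, and $\sum p_i=1$. With $c=2\pi/\kappa$, part (b) and convexity give
$$\xi\ \ge\ \frac{1-\mu}4\sum_ip_i\left(\frac{p_i}4\right)^{c}\ \ge\ \frac{1-\mu}4\,2^{-c(b+2)} .$$
Averaging over the random choices and taking logarithms completes the proof. $\square$

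## 4 Examples

For one-qubit targets, $\mu$ can be read off the Bloch sphere. Consider $|A\rangle=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$. Its Pauli orbit is a square, with $\mu=1/2$, and its Clifford orbit is a cuboctahedron, with $\mu=3/4$. For the state with Bloch vector $(1,1,1)/\sqrt3$, the two orbits are a tetrahedron and a cube, with $\mu=1/3$ and $\mu=2/3$.

**4.1 Corollary.** *Suppose that a non-adaptive protocol never rejects, and that its inputs are independent qubits whose eigenvalues are all at least $\varepsilon$. If the target is $|A\rangle$, then $\xi\ge\varepsilon/8$ with Pauli corrections and $\xi\ge\varepsilon/16$ with Clifford corrections. For the target with Bloch vector $(1,1,1)/\sqrt3$, the bounds are $\varepsilon/6$ and $\varepsilon/12$.*

If a protocol has many outputs and corrects them individually, the corollary applies to each one, since the others may be discarded.

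Ideal decoding of a stabilizer code consists of a syndrome measurement, a Pauli correction and a Clifford unitary. It can therefore be counted as part of a non-adaptive protocol, and Theorem 1.4 gives the following.

**4.2 Corollary.** *Suppose that a logical $|A\rangle$ state in a stabilizer code is prepared by a depth $d$ circuit of arbitrary two-qubit gates, followed by fixed Pauli measurements and an outcome-dependent Pauli correction. Assume depolarizing noise of rate $\gamma$ just before the measurements, and no other faults. Then the infidelity after ideal decoding is at least $\frac18(\gamma/2^{d+2})^{2^d}$, whatever the code and the decoder.*

The constant $1/4$ in Theorem 1.2(a) cannot be increased. Take a maximally mixed input, so that $\kappa=1$, and the target $\cos\theta\,|0\rangle+\sin\theta\,|1\rangle$ with $0<\theta<\pi/8$. With Pauli corrections $\mu=\cos^22\theta$, and the bound is $\sin^2\theta\cos^2\theta$. The protocol that always outputs $|0\rangle$ has $\xi=\sin^2\theta$, and the ratio tends to 1 as $\theta\to0$.

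To test part (b) and Corollary 1.3, we use a theorem of Nguyen [N]; see also [GG] and [WHY]. There is a $\delta>0$ and, for infinitely many $N$, a binary CSS code of length $N$, positive rate and distance at least $\delta N$ with the following property. For some set $\Omega$ of coordinates, applying $CCZ$ across three code blocks at each coordinate in $\Omega$ performs a logical $CCZ$ on every triple of corresponding logical qubits.

The protocol below is the usual one for such codes, made non-adaptive by postselection in the manner of [MGDM]. Write $\psi$ for the state $CCZ|{+}{+}{+}\rangle$.

**4.3 Theorem.** *Let the inputs be copies of $(1-\gamma)\psi+\gamma I/8$, where $0<\gamma\le8^{-1/\delta}$, and let the target be $\psi$. For infinitely many $N$ there are:*

*(a) a non-adaptive protocol with $\xi\le2^{-N}$ and $p\ge2^{-4N}$;*

*(b) a protocol that never rejects, uses $5N$ bits of feed-forward, and has $\xi\le2^{1-N}$.*

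*Proof.* Each input may be viewed as $\psi$, hit with probability $\gamma$ by a uniformly random product of $Z$ operators. Prepare three code blocks with every logical qubit in the state $|+\rangle$. For each coordinate in $\Omega$, apply CNOT gates from the three code qubits to the three qubits of a fresh input. Measure the latter, and reject unless the outcome is $000$. That outcome has probability $1/8$, and it applies $CCZ$, together with the error on the input, to the code qubits. Then measure the syndromes, reject unless they are trivial, decode, and output one logical triple.

Since $\gamma\le1/2$, we have $p\ge8^{-|\Omega|}2^{-N}\ge2^{-4N}$. An accepted output is exact unless at least $\delta N$ inputs were hit, which happens with probability at most $2^N\gamma^{\delta N}\le4^{-N}$. Hence $p\xi\le8^{-|\Omega|}4^{-N}$, and so $\xi\le2^{-N}$.

For (b), run $2^{5N}$ copies of this protocol and swap the first accepted output into the output register, using the first copy if none is accepted. At most $2^{5N}$ circuits occur. All copies are rejected with probability at most $\exp(-2^N)\le2^{-N}$. $\square$

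Thus the power law in Theorem 1.2(b) and the logarithm in Corollary 1.3 are of the right order at a fixed noise rate. We do not claim that the dependence of the exponent on $\kappa$ is optimal.

**Counterexamples.** Both hypotheses of Theorem 1.2 are needed. A stabilizer target can be prepared exactly from ancillas; it has only $2^k$ Pauli translates, and the proof of Lemma 3.2 then yields only the bound zero. Also, full rank cannot be weakened to mixedness. From the two-qubit input
$$(1-\varepsilon)\,|0\rangle\langle0|\otimes|A\rangle\langle A|+\varepsilon\,|1\rangle\langle1|\otimes I/2,$$
one obtains $|A\rangle$ exactly, with acceptance probability $1-\varepsilon$, by measuring the first qubit.
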